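\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}

\title{\bf Almost everywhere uniqueness of characteristics for the Vlasov--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We study the particle trajectories of bounded, finite energy weak solutions to the three-dimensional Vlasov--Poisson system. We prove that almost every initial state has only one trajectory if the initial velocities belong to the Lorentz space $L^{2,1}(f_0)$, in particular if they have a moment of any order above two. The same holds if the initial datum $f_0$ has bounded spatial support. The proof also gives a logarithmic stability estimate. The Lorentz condition is optimal: under any tail bound that violates it, there is a finite energy solution with a continuous force field in which every initial state has infinitely many trajectories.
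\end{abstract}

\section{Introduction}

Let $T>0$ and $\kappa\in\{-1,1\}$. The subject of this paper is the Vlasov--Poisson system on $[0,T]\times\R^3\times\R^3$:
\begin{equation}\label{VP}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=K*\rho,\qquad \rho=\int_{\R^3}f\dd v,\qquad K(x)=\kappa\frac{x}{|x|^3}.
\end{equation}
The sign $\kappa=1$ corresponds to a plasma and $\kappa=-1$ to a gravitating system. By a \emph{finite energy solution} with initial datum $f_0$ we mean a function $f\ge0$ such that
\begin{equation}\label{class}
f\in L^\infty((0,T)\times\R^6),\qquad \operatorname*{ess\,sup}_{0<t<T}\int_{\R^6}(1+|v|^2)f\dd x\dd v<\infty,
\end{equation}
and, for all $\phi\in C_c^1([0,T)\times\R^6)$,
\begin{equation}\label{weak}
\int_{\R^6}\phi(0)f_0\dd x\dd v+\int_0^T\!\!\int_{\R^6}(\partial_t\phi+v\cdot\nabla_x\phi+E\cdot\nabla_v\phi)f\dd x\dd v\dd t=0.
\end{equation}
We always take the version of $f$ that is weak-$*$ continuous in time. Such solutions exist for every bounded $f_0\ge0$ of finite mass and kinetic energy \cite{Arsenev,HorstHunze}.

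The bounds \eqref{class} give $\nabla E\in L^\infty(0,T;L^{5/3})$, but they do not make $E$ continuous or bounded. To evaluate the field along curves we use its precise representative,
\begin{equation}\label{precise}
E(t,x)=\lim_{r\downarrow0}\frac1{|B_r|}\int_{B(x,r)}(K*\rho_t)(y)\dd y,
\end{equation}
with $E(t,x)=0$ where the limit does not exist. A \emph{characteristic from} $z=(x,v)$ is a curve $Y\in W^{2,1}(0,T';\R^3)$, $0<T'\le T$, that solves Newton's equation
\begin{equation}\label{Newton}
\ddot Y(t)=E(t,Y(t))\quad\text{for a.e. }t,\qquad (Y(0),\dot Y(0))=z.
\end{equation}
We ask whether $Y$ is determined by $z$.

If $\rho$ is bounded, then $E$ is log-Lipschitz and the answer is yes for every $z$. This covers the classical solutions of Pfaffelmoser \cite{Pfaffelmoser} and Schaeffer \cite{Schaeffer} and the uniqueness class of Loeper \cite{Loeper}, and it extends to certain exponentially integrable densities \cite{Miot}. For a general finite energy solution, the theory of DiPerna and Lions \cite{DiPernaLions} selects one characteristic from almost every $z$, in such a way that the resulting flow preserves volume. See \cite{ACF,BBC} for the Lagrangian structure of \eqref{VP} under weaker assumptions than \eqref{class}. That theory does not exclude other solutions of \eqref{Newton} from the same points.

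Whether other trajectories exist is the problem of \emph{almost everywhere uniqueness}. For divergence-free fields in $L^1(0,T;W^{1,p}(\R^d))$, Caravenna and Crippa \cite{CaravennaCrippa} proved it for $p>d$. Bru\`e, Colombo and De Lellis \cite{BCDL} extended it to gradients in $L^{d,1}$ and disproved it for $p<d$; see \cite{PitchoSorella,Kumar} for further counterexamples and \cite{ColomboSorella} for recent results on forward-backward trajectories. For weak solutions of the three-dimensional Navier--Stokes equations it was established by Robinson and Sadowski \cite{RobinsonSadowski} and Galeati \cite{Galeati}. In the case of \eqref{VP}, the argument of \cite{CaravennaCrippa}, carried out in the variable $x$ alone, needs $\rho\in L^p$ with $p>3$. A velocity moment of order $k$ gives $p=1+k/3$, so this requires $k>6$, whereas the energy corresponds to $k=2$. To our knowledge the question has remained open for data with fewer than six moments.

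A formal computation with straight lines shows what to expect. Consider a population of particles of total mass $m$ and speed about $w$, and a slow curve $Y$. Each particle stays within distance $b$ of $Y$ for a time of order $b/w$ at most. Since $f$ is bounded, the mass within that distance is never more than $Cb^3w^3$. The impulse that the population gives to $Y$ should therefore be at most
\begin{equation}\label{formal}
C\sum_{b\in2^{\mathbb Z}}\frac1{b^2}\min\Big\{\frac{mb}{w},\,Tb^3w^3\Big\}\le C\,w\sqrt{Tm}.
\end{equation}
Summing over dyadic $w$ leads to the condition
\begin{equation}\label{Lorentz}
\int_0^\infty\Theta_{f_0}(w)^{1/2}\dd w<\infty,\qquad \Theta_{f_0}(w):=\int_{\{|v|>w\}}f_0\dd x\dd v.
\end{equation}
It says that $|v|\in L^{2,1}(f_0\dd x\dd v)$, and it is only slightly stronger than finite energy. We show that \eqref{Lorentz} is exactly the tail condition that guarantees almost everywhere uniqueness.

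The positive result draws on two lines of earlier work. Measuring the separation of trajectories by a logarithm, and controlling it by a maximal function, is due to Crippa and De Lellis \cite{CrippaDeLellis}. Evaluating the maximal function only on the selected trajectory is the idea of \cite{CaravennaCrippa,BCDL}. The fact that fast particles leave a given trajectory quickly underlies \cite{Pfaffelmoser,Schaeffer} and Pallard's theorem \cite{Pallard} on the propagation of moments of order above two; see also \cite{LionsPerthame,GJP}. We express this fact through the multiplier of Morawetz \cite{Morawetz}, as in the moment lemmas of Lions and Perthame \cite{LionsPerthame92}, and through its two-particle version, known from \cite{CKSTT}. The new step is a form of \eqref{formal} localized to a thin tube. It controls all curves in the tube at once by a quantity that depends only on its axis.

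The negative result comes from saturating \eqref{formal} with particles aimed at prescribed curves. Focusing data were used in \cite{BCP} to produce large fields. Our curves are arranged in trees, in the spirit of Lavrentieff's example \cite{Lavrentieff} and of \cite{Kumar}.

Section 2 contains the statements, with uniqueness and stability in Subsection 2.1 and non-uniqueness in Subsection 2.2. Section 3 collects the known facts that we need. The two groups of results are proved in Sections 4 and 5, respectively.

\section{Main results and applications}

Throughout, $Z(t,z)=(X(t,z),V(t,z))$ denotes the DiPerna--Lions flow of the vector field $(v,E)$; its properties are recalled in Section 3. Both signs of $\kappa$ are allowed in all the results.

\subsection{Uniqueness and stability of characteristics}

We assume one of the following two hypotheses.
\begin{enumerate}
\item[$(\mathbf{H1})$] The initial datum satisfies \eqref{Lorentz}.
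\item[$(\mathbf{H2})$] There is $R_0>0$ such that $f_0(x,v)=0$ for $|x|>R_0$.
\end{enumerate}

\begin{theorem}\label{thm-unique}
Let $f$ be any finite energy solution of \eqref{VP} that satisfies $(\mathbf{H1})$ or $(\mathbf{H2})$. Then, for Lebesgue almost every $z\in\R^6$, every characteristic from $z$ coincides with $X(\cdot,z)$ on its interval of definition.
\end{theorem}

This follows from a stability estimate. For $\delta>0$, we call $Y\in W^{2,1}(0,T';\R^3)$ a \emph{$\delta$-characteristic from $z$} if
$$|(Y(0),\dot Y(0))-z|+\int_0^{T'}|\ddot Y(t)-E(t,Y(t))|\dd t\le\delta.$$
Its distance from the selected trajectory is measured by
\begin{equation}\label{D}
D_Y(t)=|(Y(0),\dot Y(0))-z|+\int_0^t|\ddot Y(s)-\ddot X(s,z)|\dd s.
\end{equation}
Let $\Omega_R$ be the set of those $z$ for which $X(\cdot,z)$ is a characteristic from $z$ on $[0,T]$, with velocity $V(\cdot,z)$, and
$$\sup_{t\le T}|Z(t,z)|+\int_0^T|\ddot X(t,z)|\dd t\le R.$$
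These sets increase to a set of full measure as $R\to\infty$. Finally, put
$$\mathcal R(W)=W^{-1/42}+\int_{W/8}^\infty\Theta_{f_0}(w)^{1/2}\dd w\quad\text{under }(\mathbf{H1}),\qquad \mathcal R(W)=W^{-1/42}\quad\text{under }(\mathbf{H2}).$$
In both cases $\mathcal R(W)\to0$ as $W\to\infty$.

\begin{theorem}\label{thm-stable}
Let $f$ be as in Theorem \ref{thm-unique} and let $R\ge1$. For every $\delta\in(0,1/2)$ and every power of two $W\ge4(R+1)$ there is a measurable function $\Phi_{\delta,W}:\Omega_R\to[0,\infty]$ such that
$$\log\Big(1+\frac{D_Y(T')\wedge1}{\delta}\Big)\le\Phi_{\delta,W}(z)$$
for all $z\in\Omega_R$ and all $\delta$-characteristics $Y$ from $z$, and
\begin{equation}\label{stab}
\int_{\Omega_R}\Phi_{\delta,W}\dd z\le C\big(W^3+\mathcal R(W)|\log\delta|\big).
\end{equation}
The constant $C$ depends only on $f$, $T$ and $R$.
\end{theorem}

\begin{remark}
(1) Suppose that $(\mathbf{H2})$ holds, or that $f_0$ has a velocity moment of order above two. Then $\mathcal R(W)\le CW^{-\eps}$ for some $\eps>0$, and we may take $W$ of order $|\log\delta|^{1/(3+\eps)}$. For small $\delta$, and $z$ outside a subset of $\Omega_R$ of measure $C|\log\delta|^{-\eps/(3+\eps)}$, every $\delta$-characteristic from $z$ then satisfies $D_Y\le\sqrt\delta$.

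(2) The theorems concern trajectories in the field of a given solution. They apply to every finite energy solution, however it was constructed. They do not assert that $f$ is determined by $f_0$.
\end{remark}

As an application, the linear Vlasov equation in the field $E$ has a unique solution among nonnegative measures. No density is required at positive times.

\begin{corollary}\label{cor}
Let $f$ be as in Theorem \ref{thm-unique}. Let $(\mu_t)_{0\le t\le T}$ be a narrowly continuous curve of finite nonnegative measures on $\R^6$ such that
$$\int_0^T\!\!\int_{\R^6}\frac{|E(t,x)|}{1+|z|}\dd\mu_t\dd t<\infty,\qquad \partial_t\mu_t+\operatorname{div}_x(v\mu_t)+\operatorname{div}_v(E\mu_t)=0.$$
If $\mu_0$ is absolutely continuous, then $\mu_t=Z(t,\cdot)_\#\mu_0$ for all $t$.
\end{corollary}

\subsection{Non-uniqueness in the energy class}

No bound on the velocity tails weaker than \eqref{Lorentz} can replace it.

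\begin{theorem}\label{thm-counter}
Let $\Theta:[0,\infty)\to(0,\infty)$ be nonincreasing, with $\int_0^\infty\Theta(w)^{1/2}\dd w=\infty$. Then \eqref{VP} has a finite energy solution $0\le f\le1$ with the following properties:
\begin{itemize}
\item[\rm(1)] $\Theta_{f_0}(w)\le\Theta(w)$ for all $w\ge0$;
\item[\rm(2)] $E$ is bounded and continuous on $[0,T]\times\R^3$;
\item[\rm(3)] from every $z\in\R^6$ there are infinitely many characteristics of class $C^2([0,T])$.
\end{itemize}
\end{theorem}

\begin{remark}
(1) In terms of moments, the assumption
$$\int_{\R^6}|v|^2\log^\beta(e+|v|)f_0\dd x\dd v<\infty$$
guarantees almost everywhere uniqueness if and only if $\beta>1$. For $\beta>1$ it implies \eqref{Lorentz}, by the Cauchy--Schwarz inequality. For $\beta\le1$, apply Theorem \ref{thm-counter} with $\Theta(w)=(w\log w\log\log w)^{-2}$ for large $w$.

(2) The solution in Theorem \ref{thm-counter} still has a unique DiPerna--Lions flow. The additional characteristics are created by fast particles that start far away, in accordance with the case $(\mathbf{H2})$ of Theorem \ref{thm-unique}.
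\end{remark}

\section{Preparations}

In this section and the next, $f$ is a finite energy solution, and $C$ denotes constants that may depend on $f$ and $T$. We write $B_r=B(0,r)\subset\R^3$, and $M$ is the Hardy--Littlewood maximal operator in the variable $x$.

If $0\le g\le\|f\|_{L^\infty}$ on $\R^3$, then splitting the integral at $|v-v'|=a$ and optimizing in $a$ gives
\begin{equation}\label{interp}
\Big(\int_{\R^3}g\dd v\Big)^{5/3}\le C\int_{\R^3}|v-v'|^2g\dd v\qquad\text{for every }v'\in\R^3.
\end{equation}
Hence $\rho_t$ is bounded in $L^1\cap L^{5/3}$. By the Hardy--Littlewood--Sobolev, Calder\'on--Zygmund and maximal inequalities \cite{Stein},
\begin{equation}\label{field}
\sup_{t\le T}\Big(\|E_t\|_{L^3}+\|E_t\|_{L^{15/4}}+\big\|M|\nabla E_t|\big\|_{L^{5/3}}\Big)<\infty.
\end{equation}

\begin{lemma}\label{lem-point}
For all $t\in[0,T]$, $r>0$ and $x,y\in\R^3$ with $|x-y|\le r$,
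$$|E(t,x)-E(t,y)|\le8r\,M|\nabla E_t|(x)+\int_{B(x,r)}\frac{\rho_t(\xi)}{|\xi-x|^2}\dd\xi+\int_{B(y,r)}\frac{\rho_t(\xi)}{|\xi-y|^2}\dd\xi.$$
\end{lemma}

\begin{proof}
Let $E^r$ be the average on the right of \eqref{precise}. On $B(x,r)$ we have $|\nabla E^r|\le8M|\nabla E_t|(x)$. By Newton's theorem, $E^r=K_r*\rho_t$ with $K_r(\xi)=\kappa\xi/\max\{|\xi|,r\}^3$, and $|K-K_r|\le|\xi|^{-2}\one_{B_r}$. We may assume that the two integrals in the statement are finite. By dominated convergence, $E$ is then given at $x$ and $y$ by the absolutely convergent integral $K*\rho_t$. The two integrals therefore bound $|E-E^r|$ at these points.
\end{proof}

Since $\rho_t$ is bounded in $L^{15/11}$, the function $(1+|v|+|E|)f$ is integrable. By truncation, \eqref{weak} yields
\begin{equation}\label{balance}
\int_{\R^6}\phi f\dd x\dd v\,\Big|_{t=t_0}^{t=t_1}=\int_{t_0}^{t_1}\!\!\int_{\R^6}(\partial_t\phi+v\cdot\nabla_x\phi+E\cdot\nabla_v\phi)f\dd x\dd v\dd t
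\end{equation}
for $0\le t_0\le t_1\le T$ and every $\phi\in C^1$ that is bounded together with its first derivatives. Our test functions are built from
$$a_b(x)=\frac{x}{\sqrt{b^2+|x|^2}},\qquad b>0.$$
The matrix $\nabla a_b$ is symmetric, and its smallest eigenvalue is $b^2(b^2+|x|^2)^{-3/2}$. Thus
\begin{equation}\label{ab}
|a_b|\le1,\qquad 0\le\nabla a_b\le\frac{\rm Id}{b},\qquad \nabla a_b\ge\frac{\rm Id}{12b}\quad\text{on }B_{2b}.
\end{equation}

\subsection{Flows, superposition and bounded densities}

We use three known theorems.

\begin{proposition}[\cite{DiPernaLions}; see also \cite{AmbrosioCrippa,BBC}]\label{prop-flow}
Let $\mathbf b\in L^1(0,T;W^{1,1}_{\rm loc}(\R^n,\R^n))$ be divergence-free, with $|\mathbf b|/(1+|z|)\in L^1(0,T;L^1+L^\infty)$. Then there is a Borel map $Z$, unique up to null sets, such that $Z(\cdot,z)$ is an absolutely continuous integral curve of $\mathbf b$ on $[0,T]$ starting at $z$ for almost every $z$, and $Z(t,\cdot)$ preserves the Lebesgue measure for every $t$.
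\end{proposition}

This applies to $\mathbf b=(v,E)$. Indeed, $|E|/(1+|v|)\le1+|E||v|^{-1}\one_{\{|v|\le|E|\}}$. The integral of the last term in $v$ is $2\pi|E|^3$, which is integrable in $(t,x)$ by \eqref{field}.

\begin{proposition}[Superposition principle, see \cite{AmbrosioCrippa}]\label{prop-super}
Let $\mathbf b$ be a Borel vector field. Let $(\mu_t)$ be a narrowly continuous curve of finite nonnegative measures with $\partial_t\mu_t+\operatorname{div}(\mathbf b\mu_t)=0$ and $\int_0^T\!\int|\mathbf b|/(1+|z|)\dd\mu_t\dd t<\infty$. Then the $\mu_t$ are the time marginals of a measure concentrated on absolutely continuous integral curves of $\mathbf b$.
\end{proposition}

\begin{proposition}[\cite{Loeper}]\label{prop-Loeper}
For a given initial datum of finite mass, \eqref{VP} has at most one nonnegative weak solution with $\rho\in L^\infty((0,T)\times\R^3)$.
\end{proposition}

\section{Proofs of results in Section 2.1}

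In this section $w$ ranges over $1,2,4,\dots$. Put $\mathcal A_1=\{|v|\le2\}$ and $\mathcal A_w=\{w/2\le|v|\le2w\}$ for $w\ge2$. Fix a smooth partition of unity $(\chi_w)$ with $\chi_w\ge0$, $\operatorname{supp}\chi_w\subset\mathcal A_w$ and $|\nabla\chi_w|\le C/w$. Define
$$\rho_w=\int\chi_wf\dd v,\quad \tilde\rho_w=\int_{\mathcal A_w}f\dd v,\quad m_w=\sup_{t\le T}\int\tilde\rho_w\dd x,\quad F_w=\int_0^T\!\!\int\tilde\rho_w|E|\dd x\dd t.$$
By \eqref{class}, and by H\"older's inequality with \eqref{field},
\begin{equation}\label{basic}
\rho_w\le\tilde\rho_w\le Cw^3,\qquad m_w\le Cw^{-2},\qquad F_w\le C\sup_t\|\tilde\rho_w\|_{L^{15/11}}\le Cw^{-2/3}.
\end{equation}

\subsection{Estimates for the fast particles}

The quantity $F_w/w$ controls the mass that the field moves across the shell $\mathcal A_w$. We need it to be much smaller than $w^{-2}$, so the last bound in \eqref{basic} has to be improved.

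\begin{lemma}\label{lem-flux}
Every finite energy solution satisfies $E\in L^{21/4}((0,T)\times\R^3)$ and $F_w\le Cw^{-22/21}$.
\end{lemma}

\begin{proof}
Write $f'=f(t,x',v')$. The product $ff'$ satisfies the two-particle version of \eqref{balance}. For tensor products of test functions this is the product rule, and the general case follows by density and truncation. We apply it to
$$\phi=a_b(x-x')\cdot(v-v')\,\chi_w(v)\chi_w(v').$$
The boundary terms are at most $Cwm_w^2$. Since $|\nabla_v\phi|+|\nabla_{v'}\phi|\le C\one_{\mathcal A_w}(v)\one_{\mathcal A_w}(v')$, the force terms are at most $Cm_wF_w$. By \eqref{ab} and \eqref{basic},
\begin{equation}\label{interaction}
\int_0^T\!\!\int_{\{|x-x'|<2b\}}|v-v'|^2\chi_w(v)\chi_w(v')ff'\le Cb\,w^{-8/3}.
\end{equation}
Let $g(t,y,v)$ be the average of $\chi_wf$ over $x\in B(y,b)$, and let $\rho_{w,b}=\int g\dd v$. Inequality \eqref{interp} gives
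$$\rho_{w,b}(t,y)^{8/3}\le C\iint|v-v'|^2g(t,y,v)g(t,y,v')\dd v\dd v'.$$
Integrating in $(t,y)$ and using \eqref{interaction}, we get $\iint\rho_{w,b}^{8/3}\le Cb^{-2}w^{-8/3}$. Moreover, $\rho_{w,b}\le C\min\{w^3,b^{-3}w^{-2}\}$. With $\beta=bw^{5/3}$, these two bounds read
$$\iint(b\rho_{w,b})^{8/3}\le C\beta^{2/3}w^{-34/9},\qquad b\rho_{w,b}\le Cw^{4/3}\min\{\beta,\beta^{-2}\}.$$
Since $\frac{21}4=\frac83+\frac{31}{12}$, it follows that
$$\iint(b\rho_{w,b})^{21/4}\le Cw^{-1/3}\beta^{2/3}\min\{\beta,\beta^{-2}\}^{31/12}.$$
Thus the $L^{21/4}$ norms of $b\rho_{w,b}$ are summable over $w$ and $b\in2^{\mathbb Z}$. As $|E|\le C\sum_{w,b}b\rho_{w,b}$, the first assertion follows.

For the second, split the integral defining $F_w$ at $|E|=\lambda$. This gives $F_w\le C\lambda w^{-2}+Cw^3\lambda^{-17/4}$, and we take $\lambda=w^{20/21}$.
\end{proof}

Fix $R'\ge1$, with $R'\ge R_0$ in the case $(\mathbf{H2})$. For an interval $S=[s_0,s_1]\subset[0,T]$, put
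$$Q_w(S)=|S|\Big(w^2\int_{B_{R'}}\rho_w(s_0)\dd x+w^3\int_S\int_{B_{R'}}\rho_w\dd x\dd t+wF_w\Big).$$

\begin{lemma}\label{lem-Q}
Assume $(\mathbf{H1})$ or $(\mathbf{H2})$. There are times $t_w\in[0,T]$ such that, with $S_w^1=[0,t_w]$ and $S_w^2=[t_w,T]$,
$$\sum_{w\ge W}\sum_{i=1}^2Q_w(S_w^i)^{1/2}\le C_{R'}\,\mathcal R(W)\qquad\text{for all dyadic }W\ge4.$$
\end{lemma}

\begin{proof}
Let $w\ge4$ and $\gamma_w=w^2\Theta_{f_0}(w/4)+w^{-1/21}$. Apply \eqref{balance} to a function of $v$ with values in $[0,1]$ that vanishes for $|v|\le w/4$, equals $1$ for $|v|\ge w/2$, and has gradient at most $C/w$. This gives $m_w\le\Theta_{f_0}(w/4)+CF_{w/2}/w$. By Lemma \ref{lem-flux},
$$w^2m_w+wF_w\le C\gamma_w.$$
Next, the test function $a_{R'}(x)\cdot v\,\chi_w(v)$ and \eqref{ab} give
$$\frac{w^2}{R'}\int_0^T\!\!\int_{B_{R'}}\rho_w\dd x\dd t\le C(wm_w+F_w).$$
Consequently,
\begin{equation}\label{Qgamma}
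Q_w(S)\le C_{R'}|S|\,\gamma_w\qquad\text{for every }S.
\end{equation}
Under $(\mathbf{H1})$ we take $t_w=0$. The claim follows from \eqref{Qgamma} and the inequality $w\,\Theta_{f_0}(w/4)^{1/2}\le8\int_{w/8}^{w/4}\Theta_{f_0}^{1/2}$.

Under $(\mathbf{H2})$ we take $t_w=\min\{T,40R'/w\}$. Finite energy gives $\gamma_w\le C$, so $Q_w(S_w^1)\le C_{R'}/w$. If $t_w=T$, then $Q_w(S_w^2)=0$. If $t_w<T$, let $q(s)=(\frac34-s)_+^2$ and
$$\phi(t,x,v)=\chi_w(v)\,q\Big(a_{R'}\big(x+(t_w-t)_+v\big)\cdot\frac v{|v|}\Big).$$
For $t=0$, $|x|\le R'$ and $v\in\mathcal A_w$ we have $t_w|v|\ge20R'$, so the argument of $q$ is at least $19/22$. Hence $\phi(0)f_0=0$. Also, $|\nabla_v\phi|\le Cw^{-1}\one_{\mathcal A_w}$.

The expression $(\partial_t+v\cdot\nabla_x)\phi$ vanishes for $t<t_w$, and by \eqref{ab} it is nonpositive for $t>t_w$. On $B_{R'}$ we have $|a_{R'}|\le2^{-1/2}<3/4$. So for $t\ge t_w$ and $x\in B_{R'}$,
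$$\phi\ge c\chi_w,\qquad -v\cdot\nabla_x\phi\ge\frac{cw}{R'}\chi_w,$$
with an absolute constant $c>0$. Applying \eqref{balance} on $S_w^1$ and on $S_w^2$, we obtain
$$\int_{B_{R'}}\rho_w(t_w)\dd x+\frac w{R'}\int_{t_w}^T\!\int_{B_{R'}}\rho_w\dd x\dd t\le C\frac{F_w}w.$$
Therefore $Q_w(S_w^2)\le C_{R'}wF_w\le C_{R'}w^{-1/21}$, which proves the claim.
\end{proof}

\subsection{The impulse along a curve in a thin tube}

For a $C^1$ curve $X$, a radius $r>0$ and an interval $S=[s_0,s_1]$, define
$$\mathcal N_{r,w}(X,S)=\int_{B(X(s_0),3r)}\rho_w(s_0)\dd x+\int_S\int_{B(X(t),3r)}\Big(\frac wr\rho_w+\frac1w\tilde\rho_w|E|\Big)\dd x\dd t.$$
The next lemma is the rigorous, localized form of \eqref{formal}. Its right-hand side does not depend on $Y$.

\begin{lemma}\label{lem-tube}
Let $w\ge2$ and suppose that $|\dot X|\le w$ on $S$. Let $J\subset S$ be a closed interval, and let $Y\in W^{2,1}(J;\R^3)$ satisfy
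$$|Y-X|\le r\quad\text{and}\quad|\dot Y|\le w/4\quad\text{on }J,\qquad \int_J|\ddot Y|\dd t\le w.$$
Then
$$\int_J\int_{B(Y(t),r)}\frac{\rho_w(t,x)}{|x-Y(t)|^2}\dd x\dd t\le Cw\big(|S|\,\mathcal N_{r,w}(X,S)\big)^{1/2}.$$
\end{lemma}

\begin{proof}
Write $\mathcal N=\mathcal N_{r,w}(X,S)$. Let $\zeta(t,x)=\zeta_0((x-X(t))/r)$, where $\zeta_0$ is smooth and $\one_{B_2}\le\zeta_0\le\one_{B_3}$. For $v\in\mathcal A_w$,
\begin{equation}\label{cutoff}
|(\partial_t+v\cdot\nabla_x)\zeta|\le C\frac wr\one_{B(X(t),3r)}.
\end{equation}
So \eqref{balance}, applied to $\zeta\chi_w$, gives
\begin{equation}\label{tubemass}
\sup_{t\in S}\int\zeta\rho_w\dd x\le C\mathcal N.
\end{equation}
For $0<b\le r$, apply \eqref{balance} on $J$ to
$$\phi=\zeta\chi_w\,a_b(x-Y(t))\cdot(v-\dot Y(t)).$$
This is allowed, because $Y$ can be approximated in $W^{2,1}$ by smooth curves. On $\mathcal A_w$ we have $w/4\le|v-\dot Y|\le3w$. Differentiating $a_b$ produces the term
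$$\zeta\chi_w\,(v-\dot Y)\cdot\nabla a_b(x-Y)\,(v-\dot Y)\ \ge\ \frac{w^2}{192\,b}\,\chi_w\one_{B(Y(t),b)}.$$
Each of the other terms contributes at most $Cw\mathcal N$:
\begin{itemize}
\item for the boundary terms and the term containing $\ddot Y$, this follows from \eqref{tubemass};
\item for the derivative of $\zeta$, it follows from \eqref{cutoff};
\item for the force term, it follows from $|\nabla_v\phi|\le C\zeta\one_{\mathcal A_w}$.
\end{itemize}
Together with $\rho_w\le Cw^3$, this shows that
$$\int_J\int_{B(Y(t),b)}\rho_w\dd x\dd t\le C\min\Big\{\frac{b\,\mathcal N}{w},\,|S|\,b^3w^3\Big\}.$$
Multiplying by $b^{-2}$ and summing over $b=2^{-k}r$, $k\ge0$, completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm-stable}}

Constants may now depend on $R$. We use Lemma \ref{lem-Q} with a fixed $R'\ge R+3(1+T)$.

\emph{Step 1. Averaging over the axis of the tube.} For $0<r\le1+T$ and $z\in\Omega_R$, put
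$$H_W(r,z)=\sum_{w\ge W}\sum_{i=1}^2\frac wr\Big(|S_w^i|\,\mathcal N_{r,w}(X(\cdot,z),S_w^i)\Big)^{1/2}.$$
The flow preserves the Lebesgue measure, and $|Z(t,z)|\le R$ on $\Omega_R$. Hence, for all $t$ and $x$,
$$\big|\{z\in\Omega_R:|X(t,z)-x|<3r\}\big|\le Cr^3\one_{B_{R'}}(x).$$
By Fubini's theorem,
$$\int_{\Omega_R}|S|\,\mathcal N_{r,w}(X(\cdot,z),S)\dd z\le Cr^2w^{-2}Q_w(S).$$
The Cauchy--Schwarz inequality and Lemma \ref{lem-Q} now give, uniformly in $r$,
\begin{equation}\label{H}
\int_{\Omega_R}H_W(r,z)\dd z\le C\,\mathcal R(W).
\end{equation}
In the same way, by \eqref{field},
\begin{equation}\label{Max}
\int_{\Omega_R}\int_0^TM|\nabla E_t|(X(t,z))\dd t\dd z\le C\int_0^T\!\!\int_{B_R}M|\nabla E_t|\dd x\dd t\le C.
\end{equation}

\emph{Step 2. The cost of doubling the distance.} Let $z\in\Omega_R$, write $X=X(\cdot,z)$, and let $Y$ be a $\delta$-characteristic from $z$. The function $D_Y$ in \eqref{D} is continuous and nondecreasing, and
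$$D_Y(0)\le\delta,\qquad |\dot Y-\dot X|\le D_Y,\qquad |Y-X|\le(1+T)D_Y.$$
Let $n$ be the number of integers $k\ge1$ with $2^{k+1}\delta\le D_Y(T')\wedge1$. For each such $k$, let $J_k$ be the interval between the first times at which $D_Y$ equals $2^k\delta$ and $2^{k+1}\delta$. Then
$$2^k\delta=\int_{J_k}|\ddot Y-\ddot X|\dd t\le\delta+\int_{J_k}|E(t,Y)-E(t,X)|\dd t.$$
On $J_k$ we have $|Y-X|\le r_k:=(1+T)2^{k+1}\delta$, and we apply Lemma \ref{lem-point} with $r=r_k$.

In the two integrals of that lemma we write $\rho=\sum_w\rho_w$. The terms with $w<W$ contribute at most $CW^3r_k$ at each time. For $w\ge W$ we apply Lemma \ref{lem-tube} on $J_k\cap S_w^i$, $i=1,2$, both to $Y$ and to $X$ itself. Its hypotheses hold because the speeds of both curves on $J_k$, and the integrals of their accelerations over $J_k$, are at most $R+1\le W/4$. After division by $r_k$ we obtain
\begin{equation}\label{double}
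1\le C\int_{J_k}\big(M|\nabla E_t|(X(t))+W^3\big)\dd t+CH_W(r_k,z).
\end{equation}

\emph{Step 3. Summation.} The intervals $J_k$ do not overlap, and $D_Y(T')\wedge1<2^{n+2}\delta$. Summing \eqref{double} over $k$ gives
$$\log\Big(1+\frac{D_Y(T')\wedge1}\delta\Big)\le n+3\le\Phi_{\delta,W}(z),$$
where
$$\Phi_{\delta,W}(z)=CW^3+C\int_0^TM|\nabla E_t|(X(t,z))\dd t+C\sum_{k\ge1:\ 2^{k+1}\delta\le1}H_W(r_k,z).$$
This function does not depend on $Y$. The last sum has at most $2|\log\delta|$ terms, so \eqref{stab} follows from \eqref{H} and \eqref{Max}. \qed

\subsection{Proofs of the other results}

\begin{proof}[Proof of Theorem \ref{thm-unique}]
Suppose that $z\in\Omega_R$ has a characteristic $Y$ that differs from $X(\cdot,z)$. Then $D_Y(T')>0$, and $Y$ is a $\delta$-characteristic for every $\delta$. Theorem \ref{thm-stable} gives
$$\liminf_{k\to\infty}k^{-1}\Phi_{e^{-k},W}(z)\ge1.$$
By Fatou's lemma and \eqref{stab}, the set of all $z\in\Omega_R$ satisfying this inequality has measure at most $C\mathcal R(W)$. We let $W\to\infty$ and then $R\to\infty$.
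\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Proposition \ref{prop-super}, the $\mu_t$ are the marginals of a measure concentrated on curves $(Y,\dot Y)$, where $Y$ is a characteristic. Since $\mu_0$ is absolutely continuous, almost all of these curves start outside the exceptional set of Theorem \ref{thm-unique}. They are therefore trajectories of $Z$.
\end{proof}

\section{Proofs of results in Section 2.2}

We first construct beams of fast particles that exert a force of size $\alpha$ along a given curve and have energy of size $\alpha^2$. Many such beams together prescribe the force along finitely many curves at an arbitrarily small cost in energy. Theorem \ref{thm-counter} then follows by iteration.

For a function $g$ on $[0,T]\times\R^6$ we write $E[g]=K*\int g\dd v$. Let $\mathcal E_A$ be the set of continuous fields $G:[0,T]\times\R^3\to\R^3$ with $|G|\le A$ that are log-Lipschitz in $x$, uniformly in $t$. We extend them by $G(0,\cdot)$ for $t<0$ and by $G(T,\cdot)$ for $t>T$. By Osgood's lemma, $(v,G)$ generates a flow of volume-preserving homeomorphisms. We denote by $Z^G(s;t,z)=(X^G,V^G)(s;t,z)$ the state at time $s$ of the trajectory that is at $z$ at time $t$.

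\subsection{Beams focused on a curve}

Fix nonzero continuous radial functions $\varphi,\psi:\R^3\to[0,1/2]$, supported in $B_1$ and in $\{1\le|\eta|\le2\}$, respectively. Put
$$P(\xi)=\int_{\R}\int_{\R^3}\varphi(\xi+\sigma\eta)\psi(\eta)\dd\eta\dd\sigma,\qquad c_*=\int_{B_1}P\dd\xi>0.$$
The function $P$ is radial. Only lines that meet $B_1$ contribute to it, so $P(\xi)\le C(1+|\xi|^2)^{-1}$. By Newton's theorem, $\Gamma=K*P$ satisfies
\begin{equation}\label{Gamma}
|\Gamma(\xi)|\le\frac C{1+|\xi|},\qquad \Gamma(e)=\kappa c_*e\quad\text{for }|e|=1.
\end{equation}

Let $Y:\R\to\R^3$ be Lipschitz, let $\theta:\R\to[0,1]$ be continuous and supported in $[-1,T+1]$, and let $e$ be a unit vector. For $G\in\mathcal E_A$, $w\ge1$ and $0<\alpha\le1$, put $b=\alpha w^{-3}$ and define the \emph{beam}
\begin{equation}\label{beam}
h(t,z)=\frac wb\int_{\R}\theta(s)\,\varphi\Big(\frac{X^G(s;t,z)-Y(s)}b+e\Big)\,\psi\Big(\frac{V^G(s;t,z)}w\Big)\dd s.
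\end{equation}
It is continuous, and it is constant along the trajectories of $Z^G$. Let
$$L=A(T+2)+\operatorname{Lip}(Y),\qquad C_1=(T+2)\|\varphi\|_{L^1}\|\psi\|_{L^1}.$$

\begin{lemma}\label{lem-beam}
Let $w\ge4L$ and $t\in[0,T]$.
\begin{itemize}
\item[\rm(1)] We have $0\le h\le1$ and $\int h(t)\dd z\le C_1\alpha^2w^{-2}$. The support of $h(t)$ lies in a compact subset of $\{w/2\le|v|\le3w\}$ that does not depend on $t$ or $G$.
\item[\rm(2)] There are a constant $C_L$ and a function $\omega(w)\to0$ as $w\to\infty$, both independent of $t$, $\alpha$ and $G\in\mathcal E_A$, such that
$$\sup_{x\in\R^3}\Big|E[h](t,x)-\alpha\,\theta(t)\,\Gamma\Big(\frac{x-Y(t)}b+e\Big)\Big|\le\alpha\,\omega(w)+C_Lw^{-1/3}.$$
\end{itemize}
\end{lemma}

\begin{proof}
For $s,t\in[-1,T+1]$ and $z=(x,v)$,
\begin{equation}\label{straight}
\begin{gathered}
|V^G(s;t,z)-v|+\operatorname{Lip}(Y)\le L,\\
\big|X^G(s;t,z)-Y(s)-(x-Y(t))-(s-t)v\big|\le L|s-t|.
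\end{gathered}
\end{equation}

(1) If $h(t,z)\ne0$, then $3w/4\le|v|\le3w$, and the component of $X^G(s;t,z)-Y(s)$ along $v$ increases at rate at least $w/2$. So the integrand in \eqref{beam} vanishes for $s$ outside an interval of length $4b/w$, which gives $h\le1$. The spatial support is bounded by \eqref{straight}. Since the flow preserves volume, the mass is at most $C_1w^4b^2=C_1\alpha^2w^{-2}$.

(2) Write $\rho_h=\int h\dd v$ and $x=Y(t)+b\xi$. Where the integrand in \eqref{beam} is nonzero, we have $|X^G(s;t,z)-Y(s)|\le2b$. Then \eqref{straight} gives
\begin{equation}\label{cone}
|s-t|\le\frac{2b(|\xi|+2)}w,\qquad \Big|\xi+\frac{s-t}b\,v\Big|\le3+\frac{2L}w|\xi|.
\end{equation}
So the sine of the angle between $v$ and $\xi$ is at most $3/|\xi|+2L/w$. Since $h\le1$,
$$\rho_h(t,x)\le\frac{C_0w^3}{1+|\xi|^2}+C_0L^2w$$
with an absolute constant $C_0$. We split
$$\rho_h=\rho'+\rho'',\qquad \rho'=\min\Big\{\rho_h,\frac{C_0w^3}{1+|\xi|^2}\Big\},\qquad 0\le\rho''\le C_0L^2w.$$

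To estimate the field of $\rho''$, we bound the mass in a unit ball $B(x_0,1)$. By volume preservation,
$$\int_{B(x_0,1)}\rho_h\dd x\le\frac wb\int_{-1}^{T+1}\!\!\iint\varphi\Big(\frac{y-Y(s)}b+e\Big)\psi\Big(\frac uw\Big)\one_{\{|X^G(t;s,y,u)-x_0|<1\}}\dd y\dd u\dd s.$$
By \eqref{straight}, the integrand vanishes unless $|Y(t)+(t-s)u-x_0|\le3+L(T+2)$. For fixed $u$, this confines $s$ to an interval of length $C_L/w$. The mass is therefore at most $C_Lb^2w^3\le C_Lw^{-3}$. Splitting the convolution at the distances $r=w^{-4/3}$ and $1$, we find
$$|K*\rho''|\le C_L\big(wr+w^{-3}r^{-2}+w^{-2}\big)\le C_Lw^{-1/3}.$$

For $\rho'$, we substitute $s=t+b\sigma/w$ and $v=w\eta$ in \eqref{beam}. By \eqref{straight},
$$w^{-3}\rho_h(t,Y(t)+b\xi)=\iint\theta\Big(t+\frac{b\sigma}w\Big)\,\varphi\Big(\xi+e+\sigma\eta+O\Big(\frac{L|\sigma|}w\Big)\Big)\,\psi\Big(\eta+O\Big(\frac Lw\Big)\Big)\dd\eta\dd\sigma.$$
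By \eqref{cone}, the integrand is supported in $\{|\sigma|\le2(|\xi|+2),\ |\eta|\le3\}$. The functions $\theta$, $\varphi$, $\psi$ are uniformly continuous, and $w^{-3}\rho''\le C_0L^2w^{-2}$. Hence
$$p_w(\xi):=w^{-3}\rho'(t,Y(t)+b\xi)-\theta(t)P(\xi+e)$$
tends to zero as $w\to\infty$, locally uniformly in $\xi$ and uniformly in $t$, $\alpha$ and $G$. Moreover, $|p_w(\xi)|\le C(1+|\xi|^2)^{-1}$. Since
$$\sup_{\xi_0\in\R^3}\int_{\{|\xi|>\lambda\}}\frac{\dd\xi}{|\xi_0-\xi|^2|\xi|^2}\le\frac C\lambda,$$
we get $\|K*p_w\|_{L^\infty}\to0$ with the same uniformity. Finally, $bw^3=\alpha$, so by scaling
$$(K*\rho')(t,Y(t)+b\xi)=\alpha\,\theta(t)\,\Gamma(\xi+e)+\alpha\,(K*p_w)(\xi).$$
This proves (2).
\end{proof}

\subsection{Prescribing the force along finitely many curves}

Let $\Theta$ be as in Theorem \ref{thm-counter}. We may assume that $\Theta(w)\to0$: if its limit is $\ell>0$, we replace it by $\ell(1+w)^{-2}$. For $j\ge1$ put
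$$w_j=8^j,\qquad \Theta_j=\Theta(3w_j),\qquad \beta_j=w_j\Big(\frac{\Theta_j-\Theta_{j+1}}{C_1}\Big)^{1/2}.$$
Then $\sum_j\beta_j=\infty$, because
$$\int_{3w_1}^\infty\Theta^{1/2}\dd w\le24\sum_jw_j\sum_{i\ge j}(\Theta_i-\Theta_{i+1})^{1/2}\le C\sum_i\beta_i.$$

We call a solution $f$ of \eqref{VP} \emph{admissible} if it is continuous and compactly supported in $[0,T]\times\R^6$, if $0\le f\le1$, and if $f_0$ is supported in the union of the disjoint shells $\{w_j/2\le|v|\le3w_j\}$, with mass at most $C_1\beta_j^2w_j^{-2}$ in the $j$-th shell. The field of an admissible solution is bounded, continuous and log-Lipschitz in $x$. Its datum satisfies
\begin{equation}\label{tail}
\Theta_{f_0}(w)\le\sum_{j:\ 3w_j>w}(\Theta_j-\Theta_{j+1})\le\Theta(w).
\end{equation}
We call two curves \emph{disjoint} if their positions differ at every $t\in[0,T]$. Let $C_2=6\|\Gamma\|_{L^\infty}/c_*$.

\begin{proposition}\label{prop-step}
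Let $f$ be an admissible solution with field $E$. Let $Y_1,\dots,Y_N:[0,T]\to\R^3$ be pairwise disjoint Lipschitz curves, let $g_1,\dots,g_N:[0,T]\to\R^3$ be continuous, and let $\eps>0$. Then there is an admissible solution $\tilde f$, with field $\tilde E$, such that
$$\tilde f_0\ge f_0,\qquad \int(1+|v|^2)(\tilde f_0-f_0)\dd z\le\eps,$$
and, for all $t$, $x$ and $i$,
\begin{equation}\label{step}
|(\tilde E-E)(t,x)|\le C_2\max_k|g_k(t)|+\eps,\qquad |(\tilde E-E)(t,Y_i(t))-g_i(t)|\le\eps.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. Superposition of beams.} Put
$$\Lambda=1+c_*^{-1}\max_i\|g_i\|_{L^\infty},\qquad A=\|E\|_{L^\infty}+C_2\max_i\|g_i\|_{L^\infty}+1.$$
Let $e$ range over the six vectors $\pm e_1,\pm e_2,\pm e_3$, and set $\theta_{i,e}=(\kappa g_i\cdot e)_+/(c_*\Lambda)$. Then $0\le\theta_{i,e}\le1$ and
$$g_i=\kappa c_*\Lambda\sum_e\theta_{i,e}\,e.$$
We extend $Y_i$ to $\R$ by constants, and $\theta_{i,e}$ to a continuous function with values in $[0,1]$ and support in $[-1,T+1]$.

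Let $m$ be a large integer. Since $\sum_j\min\{\beta_j,1/m\}=\infty$, there are disjoint finite sets $\mathcal J_{i,e}\subset\{m,m+1,\dots\}$ and numbers $\alpha_j$ such that
$$0<\alpha_j\le\min\{\beta_j,1/m\},\qquad \sum_{j\in\mathcal J_{i,e}}\alpha_j=\Lambda.$$
For $G\in\mathcal E_A$, let $h_m^G$ be the sum over $i$, $e$ and $j\in\mathcal J_{i,e}$ of the beams with parameters $(Y_i,\theta_{i,e},e,w_j,\alpha_j)$. With $b_j=\alpha_jw_j^{-3}$, define
$$S_m(t,x)=\sum_{i,e}\theta_{i,e}(t)\sum_{j\in\mathcal J_{i,e}}\alpha_j\,\Gamma\Big(\frac{x-Y_i(t)}{b_j}+e\Big).$$
By Lemma \ref{lem-beam},
\begin{equation}\label{Sm}
\sup_{G\in\mathcal E_A}\big\|E[h_m^G]-S_m\big\|_{L^\infty}\longrightarrow0\qquad\text{as }m\to\infty.
\end{equation}
By \eqref{Gamma}, the part of $S_m$ that belongs to $Y_i$ tends to zero uniformly outside any neighbourhood of the graph of $Y_i$. Since the curves are disjoint, we have, uniformly in $t$ and $x$,
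\begin{equation}\label{Sm2}
|S_m(t,x)|\le C_2\max_k|g_k(t)|+o(1),\qquad S_m(t,Y_i(t))=g_i(t)+o(1).
\end{equation}

\emph{Step 2. A fixed point.} Let $f^G(t,z)=f_0(Z^G(0;t,z))$. Let $\Pi$ be the nearest-point projection of $\R^3$ onto $\overline{B_A}$. Consider the map
$$\mathcal T(G)=\Pi\circ E[f^G+h_m^G],\qquad G\in\mathcal E_A.$$
For large $m$, the datum $f_0$ and the individual beams have disjoint supports at time zero. Thus $0\le f^G+h_m^G\le1$. For fixed $m$, these functions are supported in one compact set. Their fields are therefore uniformly log-Lipschitz in $x$ and decay uniformly as $|x|\to\infty$. They are also equicontinuous in $t$. Indeed, replacing $K$ by the Lipschitz kernel $K_r$ from the proof of Lemma \ref{lem-point} changes them by $O(r)$, and the particles have bounded speed.

So the closed convex hull $\mathcal K$ of $\mathcal T(\mathcal E_A)$ is compact in $C_0([0,T]\times\R^3;\R^3)$ and is contained in $\mathcal E_A$. By Osgood's lemma, uniform convergence in $\mathcal K$ implies locally uniform convergence of the flows. Hence $\mathcal T$ is continuous on $\mathcal K$, and Schauder's theorem provides a fixed point $G_m$.

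\emph{Step 3. Removal of the projection.} Since $|G_m|\le A$, the functions $f^{G_m}$ are supported in a compact set that does not depend on $m$. As in Step 2, every subsequence has a further subsequence along which $f^{G_m}\to\bar f$ weakly-$*$ and $E[f^{G_m}]\to\bar E=E[\bar f]$ uniformly. By Step 1, $E[h_m^{G_m}]$ is bounded and tends to zero off the curves. Therefore $G_m\to\Pi\circ\bar E$ boundedly and almost everywhere. So $\bar f$ solves the Vlasov equation with force $\Pi\circ\bar E$ and datum $f_0$.

The function $t\mapsto\|\bar E_t\|_{L^\infty}$ is continuous, and it is at most $A-1$ at $t=0$. On any interval $[0,\tau]$ on which it is at most $A$, the function $\bar f$ solves \eqref{VP}. Proposition \ref{prop-Loeper} then gives $\bar f=f$, and hence $\|\bar E_t\|_{L^\infty}\le A-1$, on $[0,\tau]$. By continuity, $\bar f=f$ on $[0,T]$. Thus $E[f^{G_m}]\to E$ uniformly along the whole sequence, and by \eqref{Sm},
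$$\big\|E[f^{G_m}+h_m^{G_m}]-E-S_m\big\|_{L^\infty}\longrightarrow0.$$
In view of \eqref{Sm2} and the choice of $A$, the projection in the definition of $\mathcal T(G_m)$ has no effect for large $m$. Then $\tilde f=f^{G_m}+h_m^{G_m}$ solves \eqref{VP} and satisfies \eqref{step}. It is admissible by Lemma \ref{lem-beam}(1), because $\alpha_j\le\beta_j$. Finally,
$$\int(1+|v|^2)(\tilde f_0-f_0)\dd z\le10\,C_1\sum_j\alpha_j^2\le\frac{60\,C_1N\Lambda}m,$$
which is at most $\eps$ for large $m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-counter}}

For a curve $Y$ we write $z(Y)=(Y(0),\dot Y(0))$. Let $\tau_n=2^{-n}T$, and let $\zeta_n:[0,T]\to[0,1]$ be smooth, equal to $1$ on $[0,\tau_{n+1}]$ and to $0$ on $[\tau_n,T]$.

We construct admissible solutions $f^n$ with fields $E_n$, radii $r_n>0$, and finite families $\mathcal Y_n$ of pairwise disjoint curves in $C^2([0,T];\R^3)$. Let $X_n^z$ be the unique characteristic of $E_n$ from $z$. We call
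$$\mathcal D_nY=\ddot Y-E_n(\cdot,Y)$$
the \emph{$E_n$-defect} of $Y$. For $Y\in\mathcal Y_n$, put $Y^z=\zeta_nX_n^z+(1-\zeta_n)Y$. This curve starts from $z$ and joins $Y$ by the time $\tau_n$. The induction hypothesis is
\begin{equation}\label{IH}
\|\mathcal D_nY^z\|_{L^\infty}\le2^{-n}\qquad\text{whenever }Y\in\mathcal Y_n\text{ and }|z-z(Y)|\le r_n.
\end{equation}
Let $d_n\in(0,1]$ be a lower bound for the distances between the endpoints $Y(T)$ of distinct members of $\mathcal Y_n$. We start with $f^0=0$, $\mathcal Y_0=\emptyset$ and $r_0=d_0=1$.

\emph{Step 1. Choice of the parameters.} Let $n\ge1$. Choose $\delta>0$ so small that
\begin{itemize}
\item $|E_{n-1}(t,x)-E_{n-1}(t,y)|\le2^{-n-2}$ whenever $|x-y|\le\delta$;
\item $\|(\zeta_nu)''\|_{L^\infty}\le2^{-n-2}$ whenever $\|u\|_{C^2([0,\tau_n])}\le\delta$.
\end{itemize}
By Osgood's lemma, there is $r_n\le r_{n-1}/2$ with the following property. If two $C^2$ curves on $[0,\tau_n]$ have initial states within $r_n$ of each other and $E_{n-1}$-defects bounded by $r_n$, then they are within $\delta$ of each other in $C^2([0,\tau_n])$. Define $\eps_n$ and $\eps_n'$ by
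$$\eps_n'=(C_2+1)\eps_n=\min\{r_n,2^{-n-3}\}.$$
Fix a locally finite set $\Sigma_n\subset\R^6$ that meets every closed ball of radius $r_n/4$.

\emph{Step 2. The new curves.} Consider the following finite list:
\begin{itemize}
\item the \emph{children} $Y^z$ of each $Y\in\mathcal Y_{n-1}$, for $z\in\Sigma_n$ with $|z-z(Y)|\le r_{n-1}$;
\item the \emph{roots}, namely $n$ copies of $X_{n-1}^z$ for each $z\in\Sigma_n$ with $|z|\le n$.
\end{itemize}
By \eqref{IH}, their $E_{n-1}$-defects are at most $2^{1-n}$. These defects vanish on $[0,\tau_n]$, where $\zeta_{n-1}=1$.

For two $C^1$ curves $Y$ and $Y'$, the set $\{Y(t)-Y'(t):t\in[0,T]\}$ is null in $\R^3$. So we can make the curves in the list pairwise disjoint by adding an arbitrarily small constant vector to each. We choose these vectors of length at most
\begin{equation}\label{shift}
\min\Big\{\frac{r_n}4,\ 2^{-n-2}\min_{k<n}d_k\Big\},
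\end{equation}
and so small that the defects change by at most $\eps_n$. The translated curves form $\mathcal Y_n$, and we still call them children and roots.

\emph{Step 3. The new solution.} Apply Proposition \ref{prop-step} to $f^{n-1}$, the curves $Y\in\mathcal Y_n$, the forces $g_Y=\mathcal D_{n-1}Y$ and $\eps=\eps_n$. We obtain $f^n$ with
\begin{equation}\label{En}
\begin{gathered}
\|E_n-E_{n-1}\|_{L^\infty}\le2^{1-n}C_2+\eps_n',\qquad |E_n-E_{n-1}|\le\eps_n'\quad\text{on }[0,\tau_n]\times\R^3,\\
\|\mathcal D_nY\|_{L^\infty}\le\eps_n\quad\text{for all }Y\in\mathcal Y_n.
\end{gathered}
\end{equation}
To verify \eqref{IH}, let $Y\in\mathcal Y_n$ and $|z-z(Y)|\le r_n$. On $[0,\tau_n]$, both $Y$ and $X_n^z$ have $E_{n-1}$-defect at most $\eps_n'\le r_n$. Hence $\|X_n^z-Y\|_{C^2([0,\tau_n])}\le\delta$. The difference $Y^z-Y=\zeta_n(X_n^z-Y)$ is supported in $[0,\tau_n]$. By \eqref{En} and the choice of $\delta$,
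$$\|\mathcal D_nY^z\|_{L^\infty}\le\eps_n+2^{-n-2}+\big(2^{-n-2}+2\eps_n'\big)\le2^{-n}.$$
This completes the induction.

\emph{Step 4. The limit solution.} By \eqref{En}, the fields $E_n$ converge uniformly to a bounded continuous field $E$. The data $f_0^n$ increase to a function $f_0\le1$ with $\int(1+|v|^2)f_0\dd z\le\sum_n\eps_n\le1$. By \eqref{tail}, $\Theta_{f_0}\le\Theta$.

Since the fields are uniformly bounded, $\int(1+|v|^2)f^n(t)\dd z$ is bounded uniformly in $n$ and $t$. Let $f$ be a weak-$*$ limit of a subsequence of $(f^n)$. It satisfies \eqref{class}, and it satisfies \eqref{weak} with the force $E$. By the moment bound and \eqref{interp}, the spatial densities converge weakly in $L^{5/3}((0,T)\times\R^3)$ to $\rho=\int f\dd v$. Hence $E=K*\rho$. So $f$ is a finite energy solution, and the continuous field $E$ is its precise representative \eqref{precise}.

\emph{Step 5. The characteristics.} Fix $z\in\R^6$, and choose $z_n\in\Sigma_n$ with $|z_n-z|\le r_n/4$. Let $k\ge|z|+1$, and let $Y_k$ be one of the $k$ roots in $\mathcal Y_k$ that come from $z_k$. By \eqref{shift}, $|z(Y_k)-z|\le r_k/2$.

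Suppose that $Y_{n-1}\in\mathcal Y_{n-1}$ satisfies $|z(Y_{n-1})-z|\le r_{n-1}/2$. Then $|z_n-z(Y_{n-1})|\le r_{n-1}$. So $Y_{n-1}$ has a child $Y_n\in\mathcal Y_n$ that comes from $z_n$, and by \eqref{shift},
$$|z(Y_n)-z|\le r_n/2,\qquad |Y_n(T)-Y_{n-1}(T)|\le2^{-n-2}d_k.$$
This defines $Y_n$ for all $n\ge k$.

By \eqref{En} and the Arzel\`a--Ascoli theorem, a subsequence of $(Y_n)$ converges in $C^1([0,T])$ to a curve $Y\in C^2([0,T])$ with
$$\ddot Y=E(\cdot,Y),\qquad z(Y)=z,\qquad |Y(T)-Y_k(T)|\le d_k/4.$$
The endpoints of the $k$ roots are at least $d_k$ apart, so they lead to $k$ different characteristics from $z$. Since $k$ can be taken arbitrarily large, the proof is complete. \qed

\end{document}
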